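# Nonarithmetic superrigid groups: A simpler proof of the Bass–Lubotzky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bass and Lubotzky disproved Platonov's conjecture by finding superrigid nonlattices in the square of a cocompact lattice of $F_{4(-20)}$. Their proof needs the vanishing of a second Betti number, which comes from unitary representation theory. We replace this by an elementary construction with a punctured cube complex. The proof no longer passes to a subgroup of finite index, and it applies equally to $\mathrm{Sp}(n,1)$.

## 1. The Bass–Lubotzky counterexamples to Platonov's conjecture

(1.1) *Rigidity and the conjecture.* A finitely generated group is *representation reductive* if its finite dimensional complex representations are all semisimple. It is *representation superrigid* if the Zariski closures of their images have bounded dimension. Platonov conjectured that a linear group with only finitely many irreducible representations in each dimension is commensurable with a product of $S$-arithmetic groups. Bass and Lubotzky [BL] found superrigid counterexamples. We prove their theorem in the following form, where a hat denotes profinite completion.

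(1.2) THEOREM. *Let $\Gamma$ be a cocompact lattice in $F_{4(-20)}$ or in $\mathrm{Sp}(n,1)$, $n\ge 2$. Then $\Gamma\times\Gamma$ has a finitely generated subgroup $\Lambda$ of infinite index, containing the diagonal, with these properties.*

(a) *The inclusion induces an isomorphism $\hat\Lambda\to\hat\Gamma\times\hat\Gamma$.*

(b) *Each finite dimensional complex representation of $\Lambda$ has exactly one extension to $\Gamma\times\Gamma$.*

(c) *Both $\Gamma\times\Gamma$ and $\Lambda$ are representation reductive and representation superrigid.*

(d) *$\Lambda$ does not embed as a lattice in a product $\prod H_i(k_i)$, where the $H_i$ are linear algebraic groups over local fields $k_i$ of any characteristic.*

For $F_{4(-20)}$ this is [BL, Theorem 1.4], with the finite index subgroup $\Gamma_1$ of that statement equal to $\Gamma$. As there, $\Lambda$ is the fiber square of $\Gamma$ over a quotient. The whole problem is to find the quotient, and the next result does so with no hypothesis on homology.

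(1.3) THEOREM. *Every nonelementary hyperbolic group has an infinite, finitely presented quotient $Q$ with $\hat Q=\{1\}$ and $H_2(Q,\mathbb Z)=0$.*

(1.4) *The idea.* Given a quotient of $\Gamma$ without finite quotients, one wants to lift $\Gamma$ to its universal central extension. The obstruction lies in the second cohomology of $\Gamma$. We kill the obstruction *before* taking the quotient.

Realize $\Gamma$ as the fundamental group of a vertex link $L$ in a negatively curved cube complex $P$, and delete that vertex. Each $2$-cycle of $L$ is the link of a $3$-cycle of $P$, so it bounds in the punctured complex. The fundamental group $A$ of the punctured complex contains $\Gamma$, and all its central extensions split over $\Gamma$. Small cancellation then gives a quotient of $A$ onto which $\Gamma$ still maps, and this map lifts automatically.

(1.5) *Earlier work.* The proof in [BL] uses superrigidity, a theorem of Ol'shanskii [Ol] and Rips on quotients, Grothendieck's theorem [Gr], and the Kumaresan–Vogan–Zuckerman vanishing theorem [VZ]. The last only makes the obstruction finite, and a further argument with central extensions and finite index subgroups is needed to remove it. Lubotzky [Lu] later dispensed with [Gr] and [VZ] at the price of a weaker conclusion: he obtains (c), (d) and virtual extension of representations, but not (a) or (b). Bridson, Reid and Spitler [BRS, Theorem 8.1] and Bridson and Reid [BR] obtain (a) for further groups, assuming that $H_2$ vanishes for the group or a related one. We know of no earlier proof of (1.3).

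Two deep theorems remain in our proof, both stated in Section 2. One is superrigidity, now needed only for (c). The other is Osin's general small cancellation theorem, which replaces that of Ol'shanskii and Rips. Section 3 gives short proofs of two known facts. Sections 4 and 5 prove (1.3), and Section 6 deduces (1.2), with a new argument for (d).

The complex $P$ is the standard one from the theory of right-angled reflection groups [Da]. Deleting a vertex is the device of relative hyperbolization (see [DJW], and [Be] for relative hyperbolicity), and similar branched covers appear in [Le]. Our contribution is to use this device to remove the lifting obstruction.

## 2. Superrigidity and small cancellation

(2.1) THEOREM (Corlette [Co], Gromov–Schoen [GS]; for this form see [BL, §2]). *For $\Gamma$ as in* (1.2) *there is a number $d$ such that the Zariski closure of every complex linear image of $\Gamma$ has a semisimple identity component of dimension at most $d$.*

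(2.2) *Relatively hyperbolic groups.* A graph is *fine* if, for each $n$, each edge lies in only finitely many embedded circuits of length $n$. Suppose a finitely generated group $U$ acts on a connected, fine, hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges. Then $U$ is hyperbolic relative to conjugacy representatives $U_1,\dots,U_m$ of the infinite vertex stabilizers. This is Bowditch's definition, and it agrees with Osin's [Hr, Theorem 5.1].

We use three standard facts about a group $U$ hyperbolic relative to $U_1,\dots,U_m$.

(1) The group $gU_ig^{-1}\cap U_j$ is finite unless $i=j$ and $g\in U_i$ [O1, Theorem 1.4].

(2) Any $U_i$ that is hyperbolic may be dropped from the list [O1, Theorem 2.40].

(3) If all the $U_i$ are finitely presented, so is $U$. This is immediate from Osin's definition.

Call $S\le U$ *suitable* if it is not virtually cyclic, contains an element of infinite order not conjugate into any $U_i$, and normalizes no nontrivial finite subgroup of $U$. This agrees with Osin's notion by [AMO, Lemma 3.3 and Proposition 3.4].

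(2.3) THEOREM (Osin [O2, Theorem 2.4]). *Let $U$ be finitely generated and hyperbolic relative to $U_1,\dots,U_m$, and let $S$ be suitable. Then $U$ has a quotient onto which $S$ maps, in which each $U_i$ embeds, and which is hyperbolic relative to the images of the $U_i$.*

## 3. Fiber squares and Grothendieck's theorem

The first result is due to Platonov and Tavgen [PT]. The proof is essentially that of [BL, (6.7)].

(3.1) PROPOSITION. *Let $\Gamma$ be finitely generated, and let $Q=\Gamma/N$ be finitely presented, with $\hat Q=\{1\}$ and $H_2(Q,\mathbb Z)=0$. Then*
$$\Lambda=\{(x,y)\in\Gamma\times\Gamma \mid xN=yN\}$$
*is finitely generated, and $\hat\Lambda\to\hat\Gamma\times\hat\Gamma$ is an isomorphism.*

*Proof.* The group $\Lambda$ is generated by the diagonal and the elements $(r,1)$, where $r$ runs over a finite set of normal generators of $N$. As $\hat Q=\{1\}$, the group $N$ maps onto every finite quotient of $\Gamma$. Since $N\times N\le\Lambda$, this gives surjectivity.

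For injectivity, let $K$ be a normal subgroup of finite index in $\Lambda$. We must find $M$ of finite index in $\Gamma$ with $\Lambda\cap(M\times M)\le K$. The group $N_0=\{r\in N\mid (r,1)\in K\}$ is normal in $\Gamma$ and has finite index in $N$. Let $W$ be the kernel of the conjugation action of $\Gamma$ on $N/N_0$. It has finite index, so $W/N_0$ maps onto $Q$, and the kernel of this map is finite and central.

Since $Q$ is perfect and $H_2(Q,\mathbb Z)=0$, this central extension splits. So there is $W_0$ of finite index in $W$ with $W_0\cap N=N_0$. Put $M=\{x\in W_0\mid (x,x)\in K\}$. If $(x,y)\in\Lambda\cap(M\times M)$, then $xy^{-1}\in N_0$, and so $(x,y)=(xy^{-1},1)(y,y)\in K$. ∎

The second result is the part of Grothendieck's theorem that we need, proved by his method of descent [Gr].

(3.2) PROPOSITION. *Let $\Lambda\le\Pi$ be finitely generated groups such that $\hat\Lambda\to\hat\Pi$ is an isomorphism, and let $k$ be a field. Every homomorphism $\rho:\Lambda\to\mathrm{GL}_n(k)$ has a unique extension $\Pi\to\mathrm{GL}_n(k)$. Its image lies in the Zariski closure of $\rho(\Lambda)$.*

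*Proof.* Finitely generated commutative rings are residually finite, by the Nullstellensatz and Krull's intersection theorem. We deduce:

(∗) If $B$ is a commutative ring and $\tau:\Pi\to\mathrm{GL}_m(B)$ is a homomorphism, then every polynomial over $B$ in the matrix entries that vanishes on $\tau(\Lambda)$ vanishes on $\tau(\Pi)$.

Indeed, we may assume that $B$ is finitely generated, and then that it is finite, in which case $\tau(\Lambda)=\tau(\Pi)$. Applied to a direct sum, (∗) shows that two homomorphisms $\Pi\to\mathrm{GL}_n(B)$ that agree on $\Lambda$ are equal. So only existence remains.

Choose a finitely generated subring $R\subset k$ with $\rho(\Lambda)\le\mathrm{GL}_n(R)$. It embeds in its profinite completion $\hat R$. The group $\mathrm{GL}_n(\hat R)$ is profinite, so $\rho$ extends to a map from $\hat\Lambda=\hat\Pi$ into it. Put $B=\hat R\otimes_R k$, which contains $k$ because $k$ is flat over $R$. We obtain an extension $\tau:\Pi\to\mathrm{GL}_n(B)$ of $\rho$.

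The homomorphisms $\tau\otimes1$ and $1\otimes\tau$ into $\mathrm{GL}_n(B\otimes_kB)$ agree on $\Lambda$, hence on $\Pi$. Thus every entry $b$ of every $\tau(g)$ satisfies $b\otimes1=1\otimes b$. Applying to the first factor a $k$-linear form that takes $1$ to $1$, we get $b\in k$. ∎

## 4. A punctured cube complex

(4.1) *The construction.* Let $\Gamma$ be an infinite, finitely presented group. Choose a finite connected simplicial $2$-complex $L$ with $\pi_1(L)=\Gamma$. Every such complex has a *flag-no-square* subdivision [Dr]: one in which pairwise adjacent vertices always span a simplex, and every circuit of length $4$ has a diagonal. So assume that $L$ is flag-no-square, with vertex set $V$.

For a simplex $\sigma\subset V$ of $L$, possibly empty, and for $w\in\{0,1\}^{V\setminus\sigma}$, let
$$[\sigma,w]=[0,1]^\sigma\times\{w\},$$
a face of the cube $[0,1]^V$. Let $P$ be the union of these faces. Every vertex of $P$ has link $L$. Let $o$ be the origin, and put
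$$X=P\setminus\{o\},\qquad A=\pi_1(X).$$
Radial projection from $o$ deformation retracts $X$ onto the finite complex $P_0$ formed by the faces that miss $o$. So $A$ is finitely generated. A small sphere about $o$ is a copy of $L$ in $X$, and it gives a homomorphism $\Gamma\to A$.

(4.2) LEMMA. *Every central extension of $A$ splits when pulled back to $\Gamma$.*

*Proof.* The chain complex of $[0,1]$ has basis $p_0,p_1,e$, with $\partial e=p_1-p_0$. Its projection onto the chain complex of the pair $([0,1],\{1\})$ has a section that commutes with $\partial$, namely $e\mapsto e$, $p_0\mapsto p_0-p_1$. The tensor product of these sections over $V$ is the chain map
$$[\sigma,0]\longmapsto\sum_w(-1)^{|w|}[\sigma,w],$$
where $|w|$ is the sum of the coordinates of $w$. It preserves $\sigma$, so it restricts to a section of $C_*(P)\to C_*(P,P_0)$.

Hence $C_*(P_0)$ is a direct summand of $C_*(P)$ as a chain complex. For any abelian group $Z$, therefore, every class in $H^2(X,Z)=H^2(P_0,Z)$ extends to $P$. But $L$ bounds a cone in $P$, so $H^2(X,Z)\to H^2(L,Z)$ is zero. Since $H^2(\Gamma,Z)$ injects into $H^2(L,Z)$, the map $H^2(A,Z)\to H^2(\Gamma,Z)$ is zero too. ∎

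(4.3) LEMMA. *The map $\Gamma\to A$ is injective, and $A$ is hyperbolic relative to $\Gamma$.*

*Proof.* Let $L'$ be the covering of $L$ that corresponds to the kernel of $\Gamma\to A$. Over a small punctured ball about $o$, the universal cover $\tilde X$ is a disjoint union of copies of $L'\times(0,\varepsilon)$. Adding a cone point to each copy gives a simply connected cube complex $Y$ with $Y/A=P$. The new vertices form one orbit, and their stabilizers are the conjugates of the image of $\Gamma$. All other cells have trivial stabilizer.

By Gromov's flag and no-square criteria ([Gm, 4.2.C], [Da, Appendix I]), the links of $P$ are CAT(1), both when its cubes are Euclidean and when they are small regular hyperbolic cubes. The links of $Y$ cover those of $P$, so they too are CAT(1). Thus $Y$ is CAT(0) in the first metric and CAT($-1$) in the second [BH, II.5.4]. In particular its $1$-skeleton, which is quasi-isometric to $Y$, is hyperbolic.

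Let $y$ be a new vertex. The space $Y\setminus\{y\}$ is simply connected, since it is obtained from $\tilde X$ by filling in the other cone points. It retracts, along the geodesics issuing from $y$, onto a small sphere about $y$, which is a copy of $L'$. So $L'$ is simply connected, and $\Gamma\to A$ is injective.

By (2.2), it remains to see that the $1$-skeleton is fine. An embedded circuit of length $n$ in a CAT(0) cube complex bounds a disc diagram with at most $n^2$ squares (cf. [Sa]). The diagram is a topological disc, because its boundary is embedded. So any two edges of the circuit are joined by a chain of at most $n^2$ squares, each sharing an edge with the next. Every edge of $Y$ lies in at most $|V|$ squares. Hence only finitely many such circuits contain a given edge. ∎

## 5. Proof of Theorem 1.3

Let $\Gamma$ be a nonelementary hyperbolic group. After dividing by its maximal finite normal subgroup, we may assume that it has no nontrivial finite normal subgroup. Let $A\ge\Gamma$ be the group of Section 4.

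(5.1) *A quotient that factors through $A$.* We apply (2.3) twice, as in the proof of [AMO, Theorem 1.4]. Let $B_1,B_2$ be copies of Higman's group [Hi], which is infinite, finitely presented, and has no nontrivial finite quotient. By (4.3), the free product $A*B_1*B_2$ is hyperbolic relative to $\Gamma,B_1,B_2$.

The subgroup $B_1*B_2$ is suitable. It is not virtually cyclic, and it contains elements acting by translation on the Bass–Serre tree. A nontrivial finite subgroup fixes exactly one vertex of that tree, so its normalizer contains no such element. By (2.3), $A*B_1*B_2$ has a quotient $U$ that is generated by $B_1$ and $B_2$ and is hyperbolic relative to embedded copies of $\Gamma,B_1,B_2$. In particular $\hat U=\{1\}$.

By (2.2)(2), $U$ is also hyperbolic relative to $B_1,B_2$ alone, and for this structure $\Gamma$ is suitable. Indeed, by (2.2)(1), no element of infinite order in $\Gamma$ is conjugate into $B_1$ or $B_2$. A finite subgroup normalized by $\Gamma$ centralizes a finite index subgroup of $\Gamma$. So it lies in $\Gamma$, again by (2.2)(1), and is therefore trivial.

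Now (2.3) gives a quotient $Q_0$ of $U$ such that the composite
$$\Gamma\longrightarrow A\longrightarrow Q_0$$
is onto. The group $Q_0$ is infinite because it contains $B_1$, and it is finitely presented by (2.2)(3). As a quotient of $U$, it has no nontrivial finite quotient.

(5.2) *The lift.* It follows that $Q_0$ is perfect. Let $Q\to Q_0$ be its universal central extension [Mi, §5]. Then $Q$ is perfect, $H_2(Q,\mathbb Z)=0$, and the kernel $C=H_2(Q_0,\mathbb Z)$ is finitely generated. So $Q$ is infinite and finitely presented. Any finite quotient of $Q$ is generated by the image of $C$, so it is both abelian and perfect. Thus $\hat Q=\{1\}$.

Pull this extension back to $A$. By (4.2) it splits over $\Gamma$, which means that $\Gamma\to Q_0$ lifts to a homomorphism $p:\Gamma\to Q$. Since $Q=p(\Gamma)C$ with $C$ central, $p(\Gamma)$ contains $[Q,Q]=Q$. So $Q$ is a quotient of $\Gamma$. ∎

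## 6. Proof of Theorem 1.2

The lattice $\Gamma$ is a nonelementary hyperbolic group. Let $Q=\Gamma/N$ be given by (1.3), and let $\Lambda\le\Pi=\Gamma\times\Gamma$ be the fiber square over $Q$. It contains the diagonal, and its index is $|Q|=\infty$.

(1) *$\Lambda$ is finitely generated, and* (a) *and* (b) *hold.* This is (3.1) and (3.2).

(2) *Assertion* (c) *holds.* The Zariski closure of a complex linear image of $\Pi$ is the product of the closures of the images of the two factors, and these commute. By (2.1), its identity component is semisimple of dimension at most $2d$. So $\Pi$ is representation reductive and superrigid. By (3.2), each representation of $\Lambda$ has the same Zariski closure as its extension to $\Pi$, so the same is true of $\Lambda$.

For (d) we adapt the familiar proof that the normalizer of a lattice is discrete.

(3) *Some finite subset $T$ of $N\times N$ has finite centralizer in $\Pi$.* The group $\Gamma$ is infinite and residually finite, and $N$ maps onto all its finite quotients. So $N$ is infinite, and therefore contains an element $a$ of infinite order. Let $E$ be the maximal virtually cyclic subgroup containing $a$, take $x\in\Gamma\setminus E$, and put $b=xax^{-1}$. The centralizer of $\{a,b\}$ lies in the finite group $E\cap xEx^{-1}$. Take $T=\{(a,1),(b,1),(1,a),(1,b)\}$.

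(4) *Assertion* (d) *holds.* Suppose that $\phi$ embeds $\Lambda$ as a lattice in $H=\prod H_i(k_i)$. By (3.2), applied to each factor, $\phi$ extends to a homomorphism $\phi:\Pi\to H$. As $\phi(\Lambda)$ is discrete, there is a neighborhood $O$ of $1$ in $H$ such that no commutator $[h,\phi(t)]$, with $h\in O$ and $t\in T$, is a nontrivial element of $\phi(\Lambda)$.

Let $g\in\Pi$ with $\phi(g)\in O$. For $t\in T$ we have $[g,t]\in N\times N\le\Lambda$, because $N\times N$ is normal in $\Pi$. Hence $\phi([g,t])=1$, and so $[g,t]=1$. By (3), $\phi^{-1}(O)$ is finite.

Thus $\phi$ has finite kernel and $\phi(\Pi)$ is discrete. A discrete group containing a lattice contains it with finite index, by comparison of covolumes. So $\Lambda$ has finite index in $\Pi$, a contradiction. ∎
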